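\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\U{\mathcal{U}}
\def\PP{\mathbb{P}}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sheafEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gl}{gl.dim}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
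\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[$2$-tilting bundles and weak del Pezzo surfaces]
{A short proof that $2$-tilting bundles characterize weak del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tomonaga proved that a smooth projective surface over an algebraically closed
field has a $2$-tilting bundle exactly when it is weak del Pezzo, as Chan had
conjectured. We give a short proof in every characteristic.

To construct the bundle, we start from one rank two bundle on the first
Hirzebruch surface and take the kernel of an evaluation map, once on that
surface and once after each blowup. A count of Euler characteristics on an
anti-canonical curve shows that the result is $2$-tilting. No stability theory
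and no reordering of exceptional collections is needed.

We also shorten the proof of the other implication, in its full generality: a
regular proper $d$-dimensional variety with a $d$-tilting bundle, over any
field, has semiample and big anti-canonical bundle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A tilting bundle $\E$ on a regular proper variety $X$ of dimension $d$
identifies the derived category of $X$ with that of the finite-dimensional
algebra $\End_X(\E)$. The global dimension of this algebra cannot be smaller
than $d$, and $\E$ is called \emph{$d$-tilting} when it equals $d$. The model
is Beilinson's bundle $\O\oplus\O(1)\oplus\cdots\oplus\O(d)$ on $\PP^d$
\cite{Bei}. By an observation of Buchweitz and Hille \cite{BuH}, such bundles
are a source of $d$-representation infinite algebras in the sense of
\cite{HIO}.

All smooth projective rational surfaces carry tilting bundles \cite{HP}, but
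few of them carry $2$-tilting bundles. Van den Bergh found one on each del Pezzo
surface \cite[Section~7]{VdB}. Working in characteristic zero, Chan showed that
a $2$-tilting bundle forces $-K_X$ to be nef, and he conjectured that the exact
condition is for $-K_X$ to be nef and big \cite{Cha}. For varieties, Tomonaga
settled the conjecture through the following two theorems \cite{Tom}.

\begin{Thm}[Tomonaga; Subsection~\ref{sub:nece}]\label{nece}
Let $X$ be a regular proper variety of dimension $d\geq1$ over an arbitrary
field, and suppose that $X$ has a $d$-tilting bundle $\E$. Then:
\begin{enumerate}
\item the line bundle $\omega_X^{-1}$ is semiample and big;
\item $H^i(X,\omega_X^{-n})$ vanishes whenever $i>0$ and $n\geq0$;
\item the algebra $\End_X(\E)$ is $d$-representation tame.
\end{enumerate}
\end{Thm}

\begin{Thm}[Tomonaga; Subsection~\ref{sub:suff}]\label{suff}
On a weak del Pezzo surface $X$ over an algebraically closed field, there is a
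$2$-tilting bundle of the form $\O_X\oplus\G$.
\end{Thm}

\begin{Cor}
Over an algebraically closed field, the smooth projective surfaces with a
$2$-tilting bundle are precisely the weak del Pezzo surfaces.
\end{Cor}

The purpose of this paper is to prove both theorems more simply. The only
earlier proof of them that we know is the one in \cite{Tom}.

The main change concerns Theorem~\ref{suff}. The proof in \cite{Tom} extends
the method of \cite{VdB}. It shows that exceptional bundles are stable, both on
$X$ and on an integral curve $C\in|-K_X|$, and it adapts the vanishing and
mutation results of Kuleshov and Orlov \cite{KO}. It then sorts a full
exceptional collection by slope, and repeatedly rotates and re-sorts it until
the slopes differ by less than $K_X^2$. Finally, universal extensions remove
the remaining $\Ext^1$ groups.

We replace these steps by a single operation, the kernel of an evaluation map.
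With three easy exceptions, $X$ is an iterated blowup of the Hirzebruch surface
$\Sigma_1$. On $\Sigma_1$ there is a non-split extension
\[
    0\longrightarrow\O\longrightarrow\U\longrightarrow\A\longrightarrow0
\]
in which $\A$ is a line bundle of anti-canonical degree one. Starting from $\U$
and taking kernels, we obtain a tilting bundle $\E=\O_X\oplus\G$ with
\[
    H^1(C,\G|_C)=0\qquad\text{and}\qquad \E|_C\subseteq\U^{\oplus N}|_C .
\]
Informally, these two properties trap the slopes of $\E|_C$ between $0$ and
$1/2$, however many points are blown up. This interval is short enough even for
$K_X^2=1$, so the bundle never has to be corrected. The proof itself uses only
Euler characteristics of subsheaves of two line bundles on $C$.

The tools behind this construction are known. The bundle $\U$ is a universal
extension as in \cite{HP}. Exchanging a summand for the kernel of an
approximation is tilting mutation \cite{RS,AI}, and Bakhtary \cite{Bak} uses
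such kernels to extend tilting bundles to blowups. Testing the $2$-tilting
property on an anti-canonical curve appears in \cite{BF} and
\cite[Section~6]{Cha}, and we follow \cite{Tom} in allowing the curve to be
singular. Our contribution is the choice of $\U$, together with the observation
that taking kernels preserves the two properties above.

For Theorem~\ref{nece} we keep two ideas of \cite{Tom}: anti-canonical sections
come from characteristic polynomials, and some bundle in $\add\E$ splits off
$\O_X$ by a trace. We apply the first idea to a single surjection
$\E^{\oplus s}\to\E\otimes\omega_X^{-1}$. Semiampleness then needs neither the
total space of $\omega_X$ nor modules over the preprojective algebra. For
bigness, a standard Leray argument replaces Noether normalization and the
Koszul complex.

No result of \cite{Tom} is used in our proofs. We do not revisit the
applications to non-commutative crepant resolutions that are deduced there from
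the two theorems.

\subsection*{Conventions}
Varieties are integral, separated and of finite type over a field $k$. This
field is arbitrary in Section~\ref{sec:gldim} and Subsection~\ref{sub:nece},
and algebraically closed elsewhere. Its characteristic is never restricted. We
write $\omega_X$ for the dualizing sheaf and $D$ for the $k$-dual, and modules
are right modules. A smooth projective surface is \emph{weak del Pezzo} if
$-K_X$ is nef and big; in that case $K_X^2\geq1$.

\section{Global dimension and anti-canonical twists}\label{sec:gldim}

In this section $X$ is a regular proper variety of dimension $d\geq1$ over an
arbitrary field.

\begin{Def}
A sheaf $\E\in\Coh X$ is \emph{tilting} if $\Ext_X^{>0}(\E,\E)=0$ and
$\thick\E=\D^b(\Coh X)$. It is \emph{$d$-tilting} if in addition
$\gl\End_X(\E)\leq d$.
\end{Def}

Let $\E$ be a tilting bundle and put $\Lambda:=\End_X(\E)$. The tilting
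equivalence
\[
    \Phi:=\RHom_X(\E,-)\colon\D^b(\Coh X)\xrightarrow{\ \simeq\ }\per\Lambda
\]
matches bounded complexes in $\add\E$ with bounded complexes of finitely
generated projective modules. It sends the residue field of a closed point to a
module $M$ with $\Ext^d_\Lambda(M,M)\neq0$. Hence $\gl\Lambda\geq d$, and the
definition agrees with the one in the Introduction.

The next proposition is well known; compare \cite{BF,BuH,Cha}.

\begin{Prop}\label{twist}
Let $\E$ be a tilting bundle on $X$.
\begin{enumerate}
\item If $\E$ is $d$-tilting, then $\Ext_X^{>0}(\E,\E\otimes\omega_X^{-n})=0$
for all $n\geq0$, and there is a surjection
$\E^{\oplus s}\to\E\otimes\omega_X^{-1}$ for some $s$.
\item If $\Ext_X^{>0}(\E,\E\otimes\omega_X^{-1})=0$, then $\E$ is $d$-tilting.
\end{enumerate}
\end{Prop}
\begin{proof}
By Serre duality, $\Phi(\E\otimes\omega_X[d])\cong D\Lambda$. If $\F$ is a
coherent sheaf with $\Ext_X^{>0}(\E,\F)=0$, then $\Phi\F$ is a module and
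\begin{equation}\label{eq:serre}
    \Ext_X^i(\E,\F\otimes\omega_X^{-1})\cong\Ext_\Lambda^{d+i}(D\Lambda,\Phi\F).
\end{equation}

(1) The vanishing follows from \eqref{eq:serre} by induction on $n$. In
particular $\Phi(\E\otimes\omega_X^{-1})$ is a module. A finite projective
resolution of it corresponds to a resolution of $\E\otimes\omega_X^{-1}$ by
objects of $\add\E$, which gives the surjection.

(2) A tilting object for a noetherian abelian category of finite global
dimension has an endomorphism ring of finite global dimension
\cite[Theorem~1]{KK}. So $\ell:=\gl\Lambda$ is finite. The functor
$\Ext_\Lambda^\ell(-,-)$ is nonzero and right exact in each variable, whence
$\Ext^\ell_\Lambda(D\Lambda,\Lambda)\neq0$. Now \eqref{eq:serre} with $\F=\E$
gives $\ell\leq d$.
\end{proof}

We also recall the terminology of Theorem~\ref{nece}(3).

\begin{Def}[{\cite[Definitions~2.7 and 6.10]{HIO}}]
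Let $\Lambda$ be a finite-dimensional algebra with $\gl\Lambda\leq d$, and let
$\nu_d$ be the Serre functor of $\per\Lambda$ followed by $[-d]$. One calls
$\Lambda$ \emph{$d$-representation infinite} if $\nu_d^{-n}\Lambda$ is a module
for every $n\geq0$. It is \emph{$d$-representation tame} if, moreover, its
preprojective algebra $\bigoplus_{n\geq0}\Hom(\Lambda,\nu_d^{-n}\Lambda)$ is a
finite module over a commutative noetherian ring that acts centrally.
\end{Def}

\section{Preliminaries}\label{sec:prelim}

In this section $k$ is algebraically closed.

\subsection{Hirzebruch surfaces and blowups}

We use Orlov's decompositions for $\PP^1$-bundles and for blowups \cite{Orl}.
We also use the rotation rule \cite{BK}: a semiorthogonal decomposition
$\langle\mathcal B,\mathcal C\rangle$ of the derived category of a smooth
projective variety yields the decompositions
$\langle\mathcal C\otimes\omega,\mathcal B\rangle$ and
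$\langle\mathcal C,\mathcal B\otimes\omega^{-1}\rangle$.

Let $\rho\colon\Sigma_e\to\PP^1$ be the Hirzebruch surface with fiber $F$ and
with a section $E$ such that $E^2=-e\leq0$. Then $K_{\Sigma_e}=-2E-(e+2)F$ and
\begin{equation}\label{eq:push}
    \mathbb R\rho_*\O(aE+bF)\cong\bigoplus_{i=0}^a\O_{\PP^1}(b-ie)
    \qquad(a\geq0).
\end{equation}
By the projective bundle decomposition,
\begin{equation}\label{eq:coll}
    \bigl(\O,\ \O(F),\ \O(E+bF),\ \O(E+(b+1)F)\bigr)
\end{equation}
is a full exceptional collection. For $b\geq e$ its direct sum is tilting, by
\eqref{eq:push}.

Our construction starts on $\Sigma_1$, where we put
\[
    \A:=\O(F-E),\qquad\cS_0:=\O(F)\oplus\O(E+3F).
\]
Note that $-K_{\Sigma_1}\cdot(F-E)=1$. The bundle $\cS_0$ is globally
generated, because $|F|$ and $|E+F|$ have no base points.

\begin{Lem}\label{start}
On $\Sigma_1$ we have $\Ext^1(\A,\cS_0)=0$, and there is an exact sequence
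\begin{equation}\label{eq:U}
    0\longrightarrow\O\longrightarrow\U\longrightarrow\A\longrightarrow0
\end{equation}
such that $\Hom(\U,\O)=0$ and $\O\oplus\U\oplus\cS_0$ is tilting.
\end{Lem}
\begin{proof}
Take $b=3$ in \eqref{eq:coll}. We see that $\O\oplus\cS_0$ has no higher
self-extensions and, by rotation, that $(\A,\O,\O(F),\O(E+3F))$ is a full
exceptional collection. Formula \eqref{eq:push} for the divisors $E-F$, $E$ and
$2E+2F$ gives
\[
    \RHom(\A,\O)\cong k[-1],\qquad\Ext^{>0}(\A,\cS_0)=0.
\]
Thus the only nonzero higher Ext group among $\A$, $\O$ and $\cS_0$ is
$\Ext^1(\A,\O)\cong k$. Let \eqref{eq:U} be the non-split extension. Then
$\RHom(\U,\O)=0$, and therefore
$\RHom(\U,\U)\cong\RHom(\U,\A)\cong k$. The other required vanishings, and
generation, are immediate from \eqref{eq:U}.
\end{proof}

\begin{Lem}[{cf.\ \cite[Section~3.1]{Bak}}]\label{blowup}
Let $\sigma\colon X\to Y$ be the blowup of a smooth projective surface at a
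point, with exceptional curve $Z$. If $\E$ is a tilting bundle on $Y$, then
$\sigma^*\E\oplus\O_Z$ is a tilting sheaf on $X$.
\end{Lem}
\begin{proof}
By the blowup decomposition and rotation, $\mathbb L\sigma^*$ is fully
faithful, $\O_Z$ is exceptional, and
$\D^b(\Coh X)=\langle\mathbb L\sigma^*\D^b(\Coh Y),\O_Z\rangle$. Finally,
$\Ext_X^{>0}(\sigma^*\E,\O_Z)=0$ because $\sigma^*\E$ is trivial on
$Z\cong\PP^1$.
\end{proof}

\subsection{Anti-canonical curves}

We need two classical facts about weak del Pezzo surfaces. Both hold in all
characteristics, and both are also used in \cite{Tom}.

\begin{Prop}\label{classical}
Let $X$ be a weak del Pezzo surface.
\begin{enumerate}
\item Either $X$ is one of $\PP^2,\Sigma_0,\Sigma_2$, or it is obtained from
$\Sigma_1$ by a possibly empty sequence of point blowups
(\cite[Section~8.1.3]{Dol}; see also \cite[Lemma~2.7]{MS}).
\item Some member of $|-K_X|$ is an integral curve
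\cite[Proposition~2.12]{BT}.
\end{enumerate}
\end{Prop}

One Hom group on such a curve detects the $2$-tilting property.

\begin{Lem}\label{test}
Let $\E$ be a tilting bundle on a smooth projective surface $X$, and let
$C\in|-K_X|$. If $\Hom_C(\E|_C,\E(K_X)|_C)=0$, then $\E$ is $2$-tilting.
\end{Lem}
\begin{proof}
For $j=0,1$ we have $\Ext_X^j(\E,\E(K_X))\cong D\Ext_X^{2-j}(\E,\E)=0$.
Applying $\Hom_X(\E,-)$ to
\[
    0\longrightarrow\E(2K_X)\longrightarrow\E(K_X)\longrightarrow
    \E(K_X)|_C\longrightarrow0
\]
and using the hypothesis, we get $\Ext^j_X(\E,\E(2K_X))=0$ for $j=0,1$. These
groups are dual to $\Ext_X^{2-j}(\E,\E(-K_X))$, so
Proposition~\ref{twist}(2) applies.
\end{proof}

\section{Main results}

\subsection{A $d$-tilting bundle makes the variety weak Fano}\label{sub:nece}

Here $k$ is arbitrary. We use Levitzki's theorem: a set of nilpotent
$r\times r$ matrices over a field that is closed under multiplication is
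strictly upper triangular in a suitable basis \cite[Theorem~2.1.7]{RR}. In
particular, the images of these matrices lie in a common hyperplane.

\begin{proof}[Proof of Theorem~\ref{nece}]
Put $\L:=\omega_X^{-1}$.

\smallskip\noindent\emph{Semiampleness.}
By Proposition~\ref{twist}(1), there are jointly surjective maps
$\varphi_1,\dots,\varphi_s\colon\E\to\E\otimes\L$. Suppose that all sections of
all positive powers of $\L$ vanish at some point $x$. Trivialize $\L$ at $x$,
so that the $\varphi_i(x)$ become endomorphisms of the fiber
$\E\otimes\kappa(x)$. Any product of $n\geq1$ of them is the value at $x$ of a
map $w\colon\E\to\E\otimes\L^n$. Up to sign, the non-leading coefficients of
its characteristic polynomial are the values at $x$ of the sections
\[
    \tr\bigl(\textstyle\bigwedge^jw\bigr)\in H^0(X,\L^{nj})
    \qquad(1\leq j\leq\rk\E).
\]
These values are zero, so every such product is nilpotent. By Levitzki's
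theorem the images of the $\varphi_i(x)$ lie in a hyperplane, contradicting
joint surjectivity. Hence there is no such $x$. As $X$ is quasi-compact, $\L^m$
is globally generated for some $m>0$. Let $f\colon X\to Y$ be the resulting
surjection onto a projective variety, so that $\L^m\cong f^*\O_Y(1)$.

\smallskip\noindent\emph{Vanishing.}
Represent $\O_X$ by a bounded complex in $\add\E$. The alternating sum of the
ranks of its terms is $1$, so some term $\E'$ has rank invertible in $k$. The
trace then makes $\O_X$ a direct summand of $\sheafEnd(\E')$. Thus
$H^i(X,\L^n)$ is a summand of $\Ext_X^i(\E',\E'\otimes\L^n)$, which is zero for
$i>0$ and $n\geq0$ by Proposition~\ref{twist}(1).

\smallskip\noindent\emph{Bigness.}
For $i>0$ and $n\gg0$, Serre vanishing and the Leray spectral sequence give
\[
    H^0\bigl(Y,(R^if_*\omega_X)(n)\bigr)\cong H^i(X,\L^{mn-1})=0 .
\]
So $R^if_*\omega_X=0$ for $i>0$, and therefore
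$H^d(Y,f_*\omega_X)\cong H^d(X,\omega_X)\neq0$. This forces $\dim Y=d$, so $\L$
is big.

\smallskip\noindent\emph{Tameness.}
Let $\Lambda=\End_X(\E)$. Since Serre functors are unique, $\Phi$ identifies
$-\otimes\L$ with $\nu_d^{-1}$. By Proposition~\ref{twist}(1), $\Lambda$ is
$d$-representation infinite, and its preprojective algebra is
\[
    \bigoplus_{n\geq0}\Hom_X(\E,\E\otimes\L^n)\cong
    \bigoplus_{j=0}^{m-1}\bigoplus_{n\geq0}
    H^0\bigl(Y,f_*(\sheafEnd(\E)\otimes\L^j)(n)\bigr).
\]
The direct images are coherent. Hence this is a finite module over the
noetherian ring $\bigoplus_{n\geq0}H^0(Y,\O_Y(n))$, which acts centrally.
\end{proof}

\subsection{Every weak del Pezzo surface carries a $2$-tilting bundle}
\label{sub:suff}

Now let $k$ be algebraically closed. Consider a composite
$g\colon X\to\Sigma_1$ of point blowups, possibly the identity, and let
$X^\circ$ be the complement of the curves contracted by $g$. We write $\U$ and
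$\A$ also for their pullbacks to $X$, where \eqref{eq:U} remains exact. The
following construction makes no assumption on $-K_X$.

\begin{Prop}\label{construct}
There is a vector bundle $\G$ on $X$ with the following properties.
\begin{enumerate}
\item[(a)] $\O_X\oplus\G$ is tilting.
\item[(b)] $\U$ is a direct summand of $\G$, and $\Hom_X(\G,\O_X)=0$.
\item[(c)] For some $N$ there is a map $\G\to\U^{\oplus N}$ that is injective
on the fiber at every point of $X^\circ$.
\end{enumerate}
\end{Prop}
\begin{proof}
\emph{The kernel step.}
Suppose that a bundle $\G$ satisfies (b) and (c), and put
$\cP:=\O_X\oplus\G$. Let $\cS$ be a coherent sheaf such that
\begin{enumerate}
\item[(i)] $\cP\oplus\cS$ is tilting;
\item[(ii)] $\cS$ is globally generated and $\Ext^1_X(\A,\cS)=0$;
\item[(iii)] $\cS$ is locally free on $X^\circ$, and all its stalks have
projective dimension at most one.
\end{enumerate}
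Let $\Q$ be the kernel of the evaluation map
$\G':=\Hom_X(\G,\cS)\otimes_k\G\to\cS$. We claim that $\G\oplus\Q$ is a bundle
satisfying (a), (b) and (c).

By \eqref{eq:U} and (ii), every map $\O_X\to\cS$ extends to $\U$, which is a
summand of $\G$. Hence every map $\cP\to\cS$ lifts to $\G'$. Since $\cS$ is
globally generated, it follows that
\begin{equation}\label{eq:Q}
    0\longrightarrow\Q\longrightarrow\G'\longrightarrow\cS\longrightarrow0
\end{equation}
is exact. By (iii), $\Q$ is locally free and is a subbundle of $\G'$ over
$X^\circ$. This gives (c). Property (b) follows from the exact sequence
\[
    0=\Hom_X(\G',\O_X)\longrightarrow\Hom_X(\Q,\O_X)\longrightarrow
    \Ext_X^1(\cS,\O_X)=0.
\]
For (a), let $i>0$ and use (i) in the long exact sequences of \eqref{eq:Q}. We
get $\Ext^i_X(\cP,\Q)=0$, where the case $i=1$ uses the lifting property above.
We then get
\[
    \Ext_X^i(\Q,\cP)\cong\Ext_X^{i+1}(\cS,\cP)=0,\qquad
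    \Ext_X^i(\Q,\Q)\cong\Ext_X^{i+1}(\cS,\Q)\cong\Ext_X^i(\cS,\cS)=0 .
\]
Finally $\cS\in\thick(\cP\oplus\Q)$ by \eqref{eq:Q}, so $\cP\oplus\Q$
generates. This proves the claim.

\smallskip\noindent\emph{Induction on the number of blowups.}
On $\Sigma_1$, Lemma~\ref{start} allows us to apply the kernel step to
$(\G,\cS)=(\U,\cS_0)$. Otherwise, let $\sigma\colon X\to Y$ be the last blowup,
with exceptional curve $Z$, and let $\G_Y$ be the bundle already constructed on
$Y$. Then $\sigma^*\G_Y$ satisfies (b) and (c). We apply the kernel step to
$(\G,\cS)=(\sigma^*\G_Y,\O_Z)$. Condition (i) is Lemma~\ref{blowup}. Condition
(ii) holds because $\A$ is trivial on $Z\cong\PP^1$, and (iii) holds because
$Z$ is a Cartier divisor disjoint from $X^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
By Proposition~\ref{classical}(2), we can choose an integral curve
$C\in|-K_X|$. Since $\chi(\O_C)=\chi(\O_X)-\chi(\omega_X)=0$, the Euler
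characteristic of a line bundle on $C$ equals its degree. By Lemma~\ref{test},
it suffices to find a tilting bundle $\E=\O_X\oplus\G$ with
\begin{equation}\label{eq:goal}
    \Hom_C(\E|_C,\E(K_X)|_C)=0.
\end{equation}

On $\PP^2$ take $\O\oplus\O(1)\oplus\O(2)$. On $\Sigma_e$ with $e=0,2$, take the
sum of \eqref{eq:coll} with $b=e$. The degrees of the summands on $C$ are
$0,3,6$ and $0,2,e+2,e+4$, respectively. They differ by at most $6<K_X^2$, so
\eqref{eq:goal} holds.

In every other case, Proposition~\ref{classical}(1) provides
$g\colon X\to\Sigma_1$ as above. Take $\G$ from Proposition~\ref{construct} and
put $\E:=\O_X\oplus\G$. By (a) and (b), both ends of the exact sequence
\[
    H^1(X,\G)\longrightarrow H^1(C,\G|_C)\longrightarrow
    H^2(X,\G(K_X))\cong D\Hom_X(\G,\O_X)
\]
vanish, so
\begin{equation}\label{eq:H1}
    H^1(C,\G|_C)=0.
\end{equation}
The projection formula gives $\deg\A|_C=-K_{\Sigma_1}\cdot(F-E)=1$. In
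particular $g$ does not contract $C$, so $C$ meets $X^\circ$. By (c) and
\eqref{eq:U}, there is a map $\E|_C\to\U^{\oplus(N+1)}|_C$ that is injective at
the generic point of $C$, and hence injective.

Suppose that \eqref{eq:goal} fails. Using this embedding, we obtain a nonzero
map from $\O_C$ or from $\G|_C$ to $\U(K_X)|_C$. Its image $\I$ satisfies
\[
    \chi(\I)\geq0 ,
\]
because $\I\cong\O_C$ in the first case, while $H^1(C,\I)=0$ in the second case
by \eqref{eq:H1}. Now consider the exact sequence
\begin{equation}\label{eq:UC}
    0\longrightarrow\O_C(K_X)\longrightarrow\U(K_X)|_C\longrightarrow
    \A(K_X)|_C\longrightarrow0 .
\end{equation}
Its outer terms are line bundles with Euler characteristics $-K_X^2<0$ and
$1-K_X^2\leq0$. Let $\I'$ be the intersection of $\I$ with the left term, and
let $\I''$ be the image of $\I$ in the right term. A nonzero subsheaf of a line
bundle on the integral curve $C$ has finite colength. Therefore
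\begin{itemize}
\item $\chi(\I')\leq0$, with equality only if $\I'=0$;
\item $\chi(\I'')\leq0$, with equality only if $\I''=0$ or $\I''=\A(K_X)|_C$.
\end{itemize}
Since $\chi(\I')+\chi(\I'')=\chi(\I)\geq0$ and $\I\neq0$, we conclude that
$\I'=0$ and $\I''=\A(K_X)|_C$. Thus $\I$ splits \eqref{eq:UC}. Then $\O_C$ is a
direct summand of $\U|_C$, and so of $\G|_C$. As $h^1(\O_C)=h^0(\O_C)=1$, this
contradicts \eqref{eq:H1}.
\end{proof}

\begin{Ex}
On $\Sigma_1$, the spaces $\Hom(\U,\O(F))$ and $\Hom(\U,\O(E+3F))$ have
dimensions $3$ and $13$, by \eqref{eq:push} and \eqref{eq:U}. The construction
gives
\[
    \O\ \oplus\ \U\ \oplus\ \ker\bigl(\U^{\oplus3}\to\O(F)\bigr)\ \oplus\
    \ker\bigl(\U^{\oplus13}\to\O(E+3F)\bigr).
\]
The anti-canonical slopes of these summands are $0$, $1/2$, $1/5$ and $6/25$.
\end{Ex}

\end{document}
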